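\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}{Example}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\CC}{\mathcal C}
\newcommand{\LL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\negl}{O(N^{-\infty})}

\begin{document}
\title[Survival of the weakest]{Survival of the weakest in stochastic cyclic competition: the zero-one law and sharp fixation asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a population of $N$ individuals of three types that replace one another cyclically, as in the game rock-paper-scissors. Two of the types eventually die out. Berr, Reichenbach, Schottenloher and Frey predicted in 2009 that, with probability tending to one as $N\to\infty$, the survivor is the type with the smallest predation rate. We prove this zero-one law, also when replacements may occur in both directions. We compute the limiting fixation probabilities in case of ties, and we give an exact asymptotic equivalent for the fixation probability of every other type. These probabilities decay as powers of $N$, with exponents that depend on the orientation of the cycle. The proof builds on the description of population sizes by their orders of magnitude on the logarithmic time scale, as in \cite{CKS}, and extends it to the borderline case where an order of magnitude just touches zero. Examples show several unexpected effects of orientation and noise.
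\end{abstract}

\maketitle

\section{Introduction}

\emph{Cyclic dominance} is the situation where each of three types beats one competitor and is beaten by the other. It has been observed in lizards \cite{SL} and in bacteria \cite{KRFB}, and it is one of the standard explanations of coexistence in ecology. Its basic individual-based description is the \emph{cyclic Lotka--Volterra model}. In a well-mixed population of $N$ individuals, an individual of type $i$ replaces a given individual of type $i-1$ at rate $k_i/N$, where $i\in\mathbb Z/3\mathbb Z$. In the infinite population limit the frequencies oscillate forever along closed orbits. In a finite population, noise moves the process from orbit to orbit until one type is lost, and then a single type takes over. The question is which one.

Frean and Abraham \cite{FA} pointed out that the least aggressive type is favoured, and called this the \emph{survival of the weakest}. Extinction in the well-mixed model was studied in \cite{Itoh,IB,RMF,DF}. Berr, Reichenbach, Schottenloher and Frey \cite{BRSF} then stated a sharp form of the effect: if $k_1<\min(k_2,k_3)$, then
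\begin{equation}\label{low}
\PP(\text{type $1$ takes over})\longrightarrow1\qquad\text{as }N\to\infty.
\end{equation}
They supported \eqref{low} by numerical computations and a non-rigorous scaling argument. This \emph{law of the weakest} has become the reference case for work on fluctuating environments \cite{WMR,WM} and on longer cycles \cite{DCPZ}, and survival of the weakest has been reported in experiments with \emph{E.~coli} \cite{LMNCH}. We are not aware of a proof of \eqref{low}. The closest rigorous work we know is that of Barr\'e, Fernandez and Panel \cite{BFP}, who prove an averaging principle for the slow motion across orbits when the rates are cyclically symmetric. Such a principle does not identify the survivor, since the averaged process only records the orbit, and the limiting orbit contains all three edges of the simplex.

A different approach comes from adaptive dynamics. Following \cite{DM,CMT}, Coquille, Kraut and Smadi \cite{CKS} describe each subpopulation by its exponent $\beta=\log(1+\text{size})/\log N$. They cut time into phases between successive invasions, compare the rare types with birth and death processes during each phase, and find that the exponents are piecewise affine on the logarithmic time scale. Their examples include a cycle of three traits. Their construction stops when an exponent reaches zero at the very moment of an invasion, a case they set aside as non-generic (point (iv)(c) of their main theorem). In the cyclic Lotka--Volterra model the slow motion across orbits drives the population to exactly this case, and the survivor is decided there.

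In this paper we carry the method through this borderline case. The affine picture tells us which passages near the boundary matter. We then show that each such passage acts on the conserved quantity of the deterministic system like one step of a Feller branching diffusion. The estimate has a small \emph{relative} error, even on events of polynomially small probability. Summing over passages gives \eqref{low}, together with the exact asymptotics of all three fixation probabilities. No averaging principle is needed.

Two other ideas have earlier sources. Kendall's formula for time-inhomogeneous birth and death processes \cite{Kendall} has been used to estimate extinction in the trough of an epidemic, see \cite{PBDE}. For diffusions near heteroclinic networks, Bakhtin, Chen and Pajor-Gyulai \cite{BCP} showed that polynomially rare transitions are caused by unusually long stays near saddle points. The rare events found here are of the same nature.

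Our formulas reveal some effects that the zero-one law hides. We have not found them in the literature, even as conjectures.
\begin{itemize}
\item In Example \ref{ex1}, two cycles have the same three rates in opposite orders. The strongest type wins with probability of order $N^{-2}$ in one and $N^{-3}$ in the other.
\item In Example \ref{ex2}, two types have the same predation rate, yet one is three times as likely to win as the other.
\item In Example \ref{ex3}, several types tie for the smallest rate. The limit then depends on the demographic noise, and cannot be read off from the deterministic equation.
\end{itemize}

Section \ref{sec-res} contains the model and the two theorems, Section \ref{sec-ex} the examples, and Section \ref{sec-proof} the proofs. Two martingale estimates are proved in the Appendix.

\section{Fixation in the large population limit}\label{sec-res}

\subsection{Model}
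The types are $1,2,3$, and indices are taken modulo $3$. The parameters are
\begin{itemize}
\item $N\in\mathbb N$, the population size,
\item $a_{ij}\ge0$ for $i\ne j$, where $a_{ij}/N$ is the rate at which a given individual of type $i$ replaces a given individual of type $j$ by a copy of itself.
\end{itemize}
The numbers of individuals of each type form a Markov chain $X=(X_1,X_2,X_3)$ on $\{x\in\mathbb N_0^3:x_1+x_2+x_3=N\}$, with generator
\begin{equation}\label{gen}
\mathcal A\phi(x)=\sum_{i\ne j}a_{ij}\frac{x_ix_j}{N}\big(\phi(x+e_i-e_j)-\phi(x)\big).
\end{equation}
We assume cyclic dominance: the net predation rates
\[
k_i:=a_{i,i-1}-a_{i-1,i}
\]
are all positive. Thus $i-1$ is the prey of $i$, and $i+1$ is its predator. The model of \cite{BRSF}, which we call \emph{classical}, is the case $a_{i-1,i}=0$ for all $i$. Almost surely one type eventually fills the population. We write $F_i$ for the event that this type is $i$.

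The birth and death rates per individual of type $j$, and their difference, are
\[
b_j(x)=\sum_{l\ne j}\frac{a_{jl}x_l}N,\qquad d_j(x)=\sum_{l\ne j}\frac{a_{lj}x_l}N,\qquad f_j(x)=\frac{k_jx_{j-1}-k_{j+1}x_{j+1}}N .
\]
The equation $\dot x_j=x_jf_j(x)$ conserves $H(x)=\prod_i(x_{i+1}/N)^{k_i}$. We measure $H$ on three scales,
\begin{equation}\label{xi}
\xi_i(x):=NH(x)^{1/k_i}=x_{i+1}\Big(\frac{x_i}N\Big)^{k_{i-1}/k_i}\Big(\frac{x_{i-1}}N\Big)^{k_{i+1}/k_i},\qquad i=1,2,3 .
\end{equation}
For orbits close to the boundary, $\xi_i$ is of the order of the smallest size reached by the predator of $i$.

\begin{definition}
A type is \emph{weakest} if its net rate is minimal. The set of weakest types is denoted by $J$. We rotate the labels so that $J$ is one of $\{1\}$, $\{1,2\}$, $\{1,2,3\}$, and we set $\kappa_i=k_i/k_1$.
\end{definition}

With this labelling, for all $i$ and $j$,
\begin{equation}\label{scales}
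\xi_1\le\xi_i\le x_{i+1},\qquad \xi_i=N^{1-k_j/k_i}\,\xi_j^{\,k_j/k_i}.
\end{equation}
The results involve the positive constants
\begin{equation}\label{v}
v_i:=\frac1{k_i}\int_0^1\big(a_{i+1,i}\,y+a_{i+1,i-1}(1-y)\big)\,y^{k_{i-1}/k_i-1}(1-y)^{k_{i+1}/k_i-1}\,dy
\end{equation}
and $V:=\sum_{i\in J}v_i$. In the classical model,
\begin{equation}\label{vclass}
v_i=\frac{\Gamma(1+k_{i-1}/k_i)\,\Gamma(1+k_{i+1}/k_i)}{\Gamma(1+(k_{i-1}+k_{i+1})/k_i)}.
\end{equation}

\subsection{Results}
We fix the rates $a_{ij}$ and a number $\eps_0>0$, and let $N\to\infty$. Both theorems hold uniformly over the initial states $x$ such that
\begin{equation}\label{init}
\xi_1(x)\ge N^{\eps_0}.
\end{equation}
For $\eps_0<1$, this covers every sequence of states whose three frequencies stay away from zero.

\begin{theorem}\label{thm1}
Consider the model \eqref{gen} under condition \eqref{init}. Then $\PP_x(F_i)\to v_i/V$ for $i\in J$, and $\PP_x(F_i)\to0$ for $i\notin J$. In particular, a unique weakest type takes over with probability tending to one.
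\end{theorem}

\begin{theorem}\label{thm2}
Under the same assumptions, the following equivalents hold.
\begin{itemize}
\item[(i)] If $k_1=k_2<k_3$, then
\[
\PP_x(F_3)\sim\frac{\Gamma(1+\kappa_3)\,v_3^{\kappa_3}}{v_1+v_2}\,N^{1-\kappa_3}.
\]
\item[(ii)] If $k_1<\min(k_2,k_3)$, then the predator of the weakest type satisfies
\[
\PP_x(F_2)\sim\frac{\Gamma(1+\kappa_2)\,v_2^{\kappa_2}}{v_1}\,N^{1-\kappa_2}.
\]
For its prey there are three cases.
\begin{itemize}
\item[(a)] If $k_3<k_2$, then
\[
\PP_x(F_3)\sim\frac{\Gamma(1+\kappa_3)\,v_3^{\kappa_3}}{v_1}\,N^{1-\kappa_3}.
\]
\item[(b)] If $k_3=k_2$, then
\[
\PP_x(F_3)\sim\frac{\Gamma(1+\kappa_3)\big((v_2+v_3)^{\kappa_3}-v_2^{\kappa_3}\big)}{v_1}\,N^{1-\kappa_3}.
\]
\item[(c)] If $k_3>k_2$, then
\[
\PP_x(F_3)\sim\frac{\kappa_2\,\Gamma(1+\kappa_2)\,\Gamma(1+k_3/k_2)\,v_2^{\kappa_2-1}v_3^{k_3/k_2}}{v_1}\,N^{2-\kappa_2-k_3/k_2}.
\]
\end{itemize}
\end{itemize}
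\end{theorem}

\begin{remark}
Neither the exponents nor the constants depend on the initial state. The exponents depend only on the net rates.
\end{remark}

\begin{remark}\label{rem-heur}
The exponents can be guessed from the affine picture. Let $\beta_j(t)=\log(1+X_j(t\log N))/\log N$. While type $i$ is resident, $\beta_{i+1}$ has slope $k_{i+1}$ and $\beta_{i-1}$ has slope $-k_i$. Hence $h=\sum_ik_i(1-\beta_{i+1})$ is constant, and the minimum of $\beta_{i+1}$ over a cycle is $1-h/k_i$. As noise slowly changes $h$, an exponent first touches zero when $h=k_1$. The type at risk is then the predator of the weakest.

Now suppose that type $i+1$ has just passed through a minimum of order one. Its growth is delayed by a time $t\log N$ with probability about $N^{-k_{i+1}t}$, and this raises $h$ by $k_ik_{i+1}t$. Moving from $h=k_i$ to $h=k_j>k_i$ therefore costs $N^{1-k_j/k_i}$. In case (c) the level $k_3$ is reached in two such moves. This remark is not used in the proofs.
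\end{remark}

\section{Unexpected effects of orientation and noise}\label{sec-ex}

The examples below follow from Theorems \ref{thm1} and \ref{thm2} by evaluating \eqref{v} or \eqref{vclass}.

\subsection{A cycle and its mirror image}

\begin{example}\label{ex1}
Consider the classical model with $(k_1,k_2,k_3)=(1,2,4)$, and the one with $(k_1,k_2,k_3)=(1,4,2)$.
\end{example}

In both models, the types with rates $1$, $2$ and $4$ have constants $1/15$, $8/15$ and $\bar v=\Gamma(5/4)\Gamma(3/2)/\Gamma(7/4)$. In both, the type with rate $2$ wins with probability equivalent to $128/(15N)$. The type with rate $4$ wins with probability equivalent to $64\bar v^2N^{-2}$ in the first model, and to $360\bar v^4N^{-3}$ in the second. In the first model, the minimum of its predator comes right after a minimum of intermediate depth, which serves as a stepping stone.

\subsection{Equal rates and unequal chances}

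\begin{example}\label{ex2}
Consider the classical model with $k_1<k_2=k_3$.
\end{example}

Here $v_2=v_3$, so that $\PP_x(F_3)/\PP_x(F_2)\to2^{k_2/k_1}-1>1$. For the rates $(1,2,2)$ we have $v_1=1/6$ and $v_2=v_3=2/3$. This gives $\PP_x(F_2)\sim16/(3N)$ and $\PP_x(F_3)\sim16/N$.

\subsection{Ties}
In the classical model, \eqref{vclass} shows that the weakest types share the limiting probability equally. For the rates $(1,1,2)$, the three fixation probabilities are equivalent to $1/2$, $1/2$ and $3\pi^2/(16N)$. Equal sharing can fail once replacements occur in both directions.

\begin{example}\label{ex3}
Let $\nu\ge0$, and take $a_{21}=a_{32}=1$, $a_{12}=a_{23}=0$, $a_{13}=1+\nu$ and $a_{31}=\nu$.
\end{example}

All net rates equal $1$, so the deterministic equation is symmetric and does not depend on $\nu$. However $v_1=1/2$ and $v_2=v_3=(1+\nu)/2$. The fixation probabilities converge to $(1,1+\nu,1+\nu)/(3+2\nu)$.

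\section{Proof of Theorems \ref{thm1} and \ref{thm2}}\label{sec-proof}

We cut the trajectory near the boundary into \emph{passages}. During a passage of index $i$, type $i$ replaces its prey, while its predator goes through a minimum. If the predator dies out, then $i$ wins. The proof has five steps.
\begin{enumerate}
\item During a passage, the two abundant types follow a logistic curve (Section \ref{s-path}).
\item This gives the extinction probability of the predator and the Laplace transform of the next value of $\xi_i$, with small relative errors (Section \ref{s-pass}).
\item Iterating, we find the expected number of passages started at each level, for the indices in $J$ (Sections \ref{s-block} and \ref{s-crit}).
\item We transfer this information to the deeper levels at which the other types can win (Section \ref{s-scale}).
\item We add up the extinction probabilities (Section \ref{s-end}).
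\end{enumerate}

\subsection{Definitions and conventions}
Throughout, $N$ is large. The constants $C<\infty$ and $c>0$ may change from line to line, and all estimates are uniform in the starting state. A quantity is \emph{negligible}, written $\negl$, if it is $O(N^{-A})$ for every $A$. An event holds \emph{with overwhelming probability} (w.o.p.) if its complement has negligible probability. We write
\[
P\simeq Q\qquad\text{if}\qquad P=(1+O(N^{-c}))\,Q+\negl .
\]
By treating $t\le\log^2N$ and $t>\log^2N$ separately, one sees that
\begin{equation}\label{elem}
Me^{-t(1+O(N^{-c}))}\simeq Me^{-t}\qquad\text{uniformly in }t\ge0\text{ and }0\le M\le N^C.
\end{equation}

Let $\rho=k_1/\max_ik_i$ and $\eta=\rho^2/8$. Fix $\delta>0$ such that
\begin{equation}\label{delta}
\delta\le\rho^2/16,\qquad\text{and}\qquad 2\delta\le1-k_i/k_j\quad\text{whenever }k_i<k_j.
\end{equation}
Let $\partial$ be the set of states where some type is absent. The \emph{checkpoints} of index $i$ form the set
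\[
\CC_i=\{x:\ N^\delta\le x_i\le N^{1-\eta},\ \ 1\le x_{i+1}\le N^{1-\eta}\}.
\]
At such a state, type $i-1$ is resident and type $i$ is about to invade.

Let $\theta\in(0,\delta]$. A \emph{passage of index $i$} starts from a state $x$ with
\begin{equation}\label{start}
1\le x_{i+1}\le N^{1-\eta}<x_{i-1},\qquad x_i\ge N^\theta,\qquad\xi_1(x)\le N^{1/2},
\end{equation}
and ends at the hitting time $S$ of $\CC_{i+1}\cup\partial$. A state of $\CC_i$ with $\xi_1\le N^{1/2}$ satisfies \eqref{start} with $\theta=\delta$.

We write $Z=X_{i+1}$ and $\alpha_\pm=k_{i\pm1}/k_i\in[\rho,1/\rho]$. Let $y$ be the solution on $\mathbb R$ of $y'=k_iy(1-y)$ with $y(0)=x_i/(x_i+x_{i-1})$, and put
\begin{gather*}
b=a_{i+1,i}\,y+a_{i+1,i-1}(1-y),\qquad d=a_{i,i+1}\,y+a_{i-1,i+1}(1-y),\\
r=y^{\alpha_-}(1-y)^{\alpha_+}.
\end{gather*}
Then $r\le1$, and
\begin{equation}\label{r}
\frac{r'}r=k_{i-1}(1-y)-k_{i+1}y=d-b,\qquad\int_{-\infty}^\infty b\,r\,dt=v_i .
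\end{equation}
In particular $\log r$ is concave. Define $t_1$ and $t_2$ by $1-y(t_1)=N^{-\eta}/2$ and $1-y(t_2)=N^{2\delta-1}$. Then $0<t_1<t_2\le(2/k_1)\log N$. We set
\[
\omega:=r(t_2)\sim N^{-(1-2\delta)\alpha_+},\qquad\lambda_i:=N^{\rho/2-\alpha_+}.
\]
Since $4\delta+2\delta\alpha_+\le6\delta/\rho<\rho/2$, we have
\begin{equation}\label{lambda}
N^{4\delta}\omega\le\lambda_i\le N^{-\rho/2}\min\big(1,N^{1-k_{i+1}/k_i}\big).
\end{equation}

\begin{definition}
The passage is \emph{regular} if $S\le t_2$ and $X(S)\in\CC_{i+1}$. It is \emph{fatal} if $S\le t_2$ and $X(S)\in\partial$. It is \emph{stalled} if $S>t_2$.
\end{definition}

\subsection{The trajectory during a passage}\label{s-path}

\begin{lemma}\label{lem-path}
For a passage started from \eqref{start}, the following holds w.o.p.
\begin{itemize}
\item[(i)] For all $t\le S\wedge t_2$,
\[
X_i(t)=Ny(t)\big(1+O(N^{-\theta/4})\big),\qquad X_{i-1}(t)=N(1-y(t))\big(1+O(N^{-\theta/4})\big).
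\]
\item[(ii)] If the passage is stalled, then $1\le Z(t_2)<N^\delta$.
\item[(iii)] If $\xi_i(x)\ge N^\theta$, then the passage is regular, and for all $j$ we have $\xi_j(X(S))=\xi_j(x)(1+O(N^{-\theta/4}))$.
\item[(iv)] If the passage is fatal, then $F_i$ occurs. If it is stalled and ends in $\partial$, then $F_i\cup F_{i+1}$ occurs.
\end{itemize}
\end{lemma}

\begin{proof}
We work on the event of Lemma \ref{lemA1} with $T=2/k_1$. Let $\tau$ be the first time at which $Z>2N^{1-\eta}$ or $\min(X_i,X_{i-1})<N^\theta/2$. Up to time $\tau$ we have $X_i+X_{i-1}=N(1+O(N^{-\eta}))$ and $f_i-f_{i-1}=k_i+O(N^{-\eta})$. Hence, for $t\le\tau\wedge t_2$,
\[
\log\frac{X_i(t)}{X_{i-1}(t)}=\log\frac{y(t)}{1-y(t)}+O(N^{-\theta/3}).
\]
This gives the estimates in (i) on $[0,\tau\wedge t_2]$, with error $O(N^{-\theta/3})$. On $[0,t_2]$ we have $Ny\ge N^\theta$ and $N(1-y)\ge N^{2\delta}$. So, until time $t_2$, only $Z$ can trigger $\tau$.

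By \eqref{r}, $f_{i+1}(X(t))=-r'(t)/r(t)+O(N^{-\theta/3})$ on $[0,\tau\wedge t_2]$. A second use of Lemma \ref{lemA1} yields
\begin{equation}\label{Zr}
Z(t)r(t)=Z(s)r(s)\big(1+O(N^{-\theta/4})\big)
\end{equation}
whenever $s\le t\le\tau\wedge t_2$ and $Z\ge N^\theta/2$ on $[s,t)$. Moreover, by \eqref{xi},
\begin{equation}\label{xiZ}
\xi_i(X(t))=Z(t)r(t)\big(1+O(N^{-\theta/4})\big),\qquad t\le\tau\wedge t_2.
\end{equation}

Let $t\le\tau\wedge t_1$ be such that $Z(t)\ge N^\theta/2$, and let $s$ be the beginning of the current sojourn of $Z$ in $[N^\theta/2,\infty)$. Either $s=0$ or $Z(s)\le N^\theta$. Since $\xi_i(x)\le N^{1-\rho/2}$, in both cases $Z(s)\le N^{1-\eta}$ and $Z(s)r(s)\le2N^{1-\rho/2}$. By log-concavity $r(t)\ge\min(r(s),r(t_1))$, and $r(t_1)\ge cN^{-\eta/\rho}=cN^{-\rho/8}$. Thus \eqref{Zr} gives
\[
Z(t)\le(1+o(1))\max\big(N^{1-\eta},CN^{1-3\rho/8}\big)=(1+o(1))N^{1-\eta}.
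\]
It follows that $\tau>t_1$. For $t=t_1$, the same argument gives $Z(t_1)\le CN^{1-3\rho/8}<N^{1-\eta}$.

On $[t_1,\tau\wedge t_2]$ we have $1\le X_{i-1}\le N^{1-\eta}$. On this interval, the process therefore lies in $\CC_{i+1}$ as soon as $N^\delta\le Z\le N^{1-\eta}$. As $Z$ moves by unit steps, we get $\tau>S\wedge t_2$. This proves (i) and (ii).

Assume now that $\xi_i(x)\ge N^\theta$. By \eqref{Zr}, \eqref{xiZ} and $r\le1$, the process $Z$ cannot fall below $N^\theta/2$ before time $S\wedge t_2$. So the passage is not fatal, and $\xi_i$ is preserved up to a factor $1+O(N^{-\theta/4})$. If it were stalled, we would have $Z(t_2)\ge1/\omega>N^\delta$, which contradicts (ii). Together with \eqref{scales}, this proves (iii).

For (iv), note that once type $i+1$ is absent, the jump chain of $X_i$ is a random walk biased upwards. Started from $n$, it reaches $0$ with probability at most $(a_{i-1,i}/a_{i,i-1})^n$. At the end of a fatal passage, (i) shows that the absent type is $i+1$ and that $X_i\ge N^\theta/2$. Hence $F_i$ holds w.o.p.

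In a stalled passage, $X_{i-1}(t_2)\le2N^{2\delta}$. After $t_2$ and before $S$, as long as $X_{i-1}\le N^{1-\eta}$, we have $Z<N^\delta$ and so $f_{i-1}\le-k_i/2$. During that time $z^{X_{i-1}}$ is a supermartingale, for some fixed $z>1$. Hence w.o.p. $X_{i-1}\le N^{1-\eta}$ until $S$, and $X_i(S)\ge N/2$. If $X(S)\in\partial$, then either type $i-1$ is absent, or type $i+1$ is absent and $i$ wins w.o.p.
\end{proof}

\subsection{The law of a passage}\label{s-pass}
The next proposition is the main estimate. The right-hand sides of \eqref{fatal} and \eqref{laplace} are those of a critical Feller branching diffusion, started from $\xi$ and run for a time $v_i$.

\begin{proposition}\label{prop}
Let $x\in\CC_i$ with $\xi_1(x)\le N^{1/2}$. Write $\xi=\xi_i(x)$ and $\xi'=\xi_i(X(S))$. Then
\begin{align}
\PP_x(\text{fatal})&\simeq e^{-\xi/v_i},\label{fatal}\\
\PP_x(\text{stalled})&\le\lambda_i\,e^{-\xi/(2v_i)}+\negl,\label{stalled}
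\end{align}
and, uniformly in $u\in[\lambda_i,N]$,
\begin{equation}\label{laplace}
\EE_x\big[e^{-\xi'/u};\,X(S)\in\CC_{i+1}\big]\simeq e^{-\xi/(v_i+u)}-e^{-\xi/v_i}.
\end{equation}
\end{proposition}

\begin{proof}
Write $v=v_i$ and
\[
\psi_w(\xi)=\partial_we^{-\xi/w}=\xi w^{-2}e^{-\xi/w}.
\]
We apply Lemma \ref{lemA2} to $Z$ on $[0,t_2]$, with the functions $b,d,r$ above and $\eps=N^{-\delta/5}$. We let $\tau$ be the minimum of $S$, of $t_2$, and of the first time at which $|b_{i+1}(X)-b|$ or $|d_{i+1}(X)-d|$ exceeds $\eps$. By Lemma \ref{lem-path}(i), $\tau=S\wedge t_2$ w.o.p.

The parameter $w$ of Lemma \ref{lemA2} will always lie in $[r^\pm(t_2),N]$. The processes $\Phi^\pm$ and $\Psi^\pm$ are then bounded by a power of $N$, so events of negligible probability can be ignored. Note that $r^\pm=r(1+O(N^{-c}))$ on $[0,t_2]$.

\smallskip\noindent\textbf{Initial values.}
Since $x\in\CC_i$, we have $y(0)\le2N^{-\eta}$ and $r(0)=O(N^{-c})$. By \eqref{r}, the integral of $br$ outside $[0,t_2]$ is at most $C(r(0)+\omega)$. Hence $U^\pm(0)=v+w+O(N^{-c})$ and $q^\pm(0)=O(N^{-c})$. By \eqref{xiZ} and \eqref{elem},
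\begin{equation}\label{initial}
\Phi^\pm_0\simeq e^{-\xi/(v+w)},\qquad\Psi^\pm_0\simeq\psi_{v+w}(\xi).
\end{equation}
When $w=O(N^{-c})$, we may replace $v+w$ by $v$ in \eqref{initial}.

\smallskip\noindent\textbf{Values at the end of a regular passage.}
In this case $Z(S)\ge N^\delta$ and $1-y(S)\le2N^{-\eta}$. So $r'/r\le-k_{i+1}/2$ after time $S$, and therefore
\begin{equation}\label{final}
w\le U^\pm(S)\le w+Cr(S),\qquad r(S)\ge\omega,\qquad\xi'\ge N^\delta\omega/2 .
\end{equation}
If $r(S)\le wN^{-\delta/2}$, then $U^\pm(S)=w(1+O(N^{-c}))$ and $q^\pm(S)=O(N^{-c})$. If $r(S)>wN^{-\delta/2}$, then $q^\pm(S)Z(S)$ and $\xi'/w$ both exceed $cN^{\delta/2}$, so that $\Phi^\pm_S$, $\Psi^\pm_S$ and $\psi_w(\xi')$ are negligible. In both cases, \eqref{xiZ} and \eqref{elem} give
\begin{equation}\label{psifinal}
\Psi^\pm_S\simeq\psi_w(\xi').
\end{equation}

\smallskip\noindent\textbf{Proof of \eqref{fatal}.}
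Take $w=r^\pm(t_2)$, so that $q^\pm(t_2)=1$. Then $\Phi_\tau^\pm$ equals $1$ for a fatal passage and $0$ for a stalled one. For a regular passage it is negligible, because $r(S)\ge\omega>wN^{-\delta/2}$. The two inequalities for $\Phi^\pm$ in Lemma \ref{lemA2}, together with \eqref{initial}, give \eqref{fatal}.

\smallskip\noindent\textbf{Proof of \eqref{stalled}.}
Take $w=N^\delta r^-(t_2)$, so that $q^-(t_2)=N^{-\delta}$. For a stalled passage, Lemma \ref{lem-path}(ii) gives $\Psi^-_{t_2}\ge cN^{-2\delta}/\omega$. By Lemma \ref{lemA2} and \eqref{initial},
\begin{equation}\label{stalled2}
\PP_x(\text{stalled})\le CN^{2\delta}\omega\,\psi_v(\xi)+\negl.
\end{equation}
This implies \eqref{stalled}, by \eqref{lambda} and the bound $\psi_v(\xi)\le Ce^{-\xi/(2v)}$.

\smallskip\noindent\textbf{Proof of \eqref{laplace}.}
Let $w_0=N^{2\delta}\omega$ and $w\in[w_0,N]$. We will use the inequality
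\begin{equation}\label{psicomp}
\psi_v(\xi)\le C(1+w)^2\,\psi_{v+w}(\xi),
\end{equation}
which holds for all $w\ge0$. For a fatal passage, $\Psi_\tau^\pm=0$. For a stalled one, $\Psi^\pm_\tau\le CN^\delta\omega/w^2$. By \eqref{stalled2} and \eqref{psicomp}, and up to a negligible term, stalled passages thus contribute to $\EE_x\Psi^\pm_\tau$ at most
\[
CN^{3\delta}\omega^2\,\frac{(1+w)^2}{w^2}\,\psi_{v+w}(\xi)\le CN^{-\delta}\psi_{v+w}(\xi).
\]
The two inequalities for $\Psi^\pm$ in Lemma \ref{lemA2}, with \eqref{initial} and \eqref{psifinal}, now give
\begin{equation}\label{psiid}
\EE_x[\psi_w(\xi');\,\text{regular}]\simeq\psi_{v+w}(\xi)\qquad\text{uniformly in }w\in[w_0,N].
\end{equation}

We integrate this over $w$, using
\[
e^{-\xi'/u}=e^{-\xi'/w_0}+\int_{w_0}^u\psi_w(\xi')\,dw,\qquad e^{-\xi/(v+u)}-e^{-\xi/v}=\int_0^u\psi_{v+w}(\xi)\,dw .
\]
The integrals over $[w_0,u]$ match by \eqref{psiid}. Three terms remain: the contribution of stalled passages, the term $\EE_x[e^{-\xi'/w_0};\text{regular}]$, and the integral $\int_0^{w_0}\psi_{v+w}(\xi)\,dw$. Each of them is at most $CN^{3\delta}\omega\,\psi_v(\xi)+\negl$. For the first, this is \eqref{stalled2}. For the third, use that $\psi_{v+w}(\xi)\simeq\psi_v(\xi)$ when $w\le w_0$. For the second, \eqref{final} gives
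\[
e^{-\xi'/w_0}=\frac{w_0^2}{\xi'}\,\psi_{w_0}(\xi')\le2N^{3\delta}\omega\,\psi_{w_0}(\xi'),
\]
and we apply \eqref{psiid}.

On the other hand, by \eqref{psicomp} and \eqref{lambda},
\[
\int_0^u\psi_{v+w}(\xi)\,dw\ge c\min(u,1)\,\psi_v(\xi)\ge cN^{4\delta}\omega\,\psi_v(\xi).
\]
The three terms therefore produce a relative error $O(N^{-\delta})$, and \eqref{laplace} follows.
\end{proof}

\subsection{Decomposition of the trajectory into blocks}\label{s-block}
From now on we fix $c_1\in(0,\delta/4]$ such that the relative errors in Proposition \ref{prop} are $O(N^{-c_1})$. We set
\[
\gamma=\min(c_1/5,\eps_0/2),\qquad L=N^\gamma,\qquad R=3\lceil L^2\rceil ,
\]
so that $R^2N^{-c_1}\to0$. The next lemma is all that we need to know about the motion away from the boundary.

\begin{lemma}\label{lem-entr}
Start from a state with $\xi_1>L$, and wait until $\xi_1\le L$. Then wait until the process is in $\CC_1\cup\partial$. W.o.p., the state so reached lies in $\CC_1$ and satisfies $L/4\le\xi_1\le2L$.
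\end{lemma}

\begin{proof}
The first waiting time is finite, since $\xi_1=0$ on $\partial$. Before that time, all types have more than $L$ individuals by \eqref{scales}, so each jump multiplies $\xi_1$ by $1+O(1/L)$. The state $x$ reached at that time thus satisfies $L/2\le\xi_1(x)\le L$. It also satisfies
\[
\min_jx_j\le NH(x)^{1/(k_1+k_2+k_3)}\le N^{1-\rho/6}\le N^{1-\eta}<\max_jx_j .
\]
Hence there is an index $i$ with $x_{i+1}\le N^{1-\eta}<x_{i+2}=x_{i-1}$. Then \eqref{start} holds with $\theta=\gamma/2$, and $\xi_i(x)\ge N^\theta$.

We apply Lemma \ref{lem-path}(iii) to at most three successive passages, always with $\theta=\gamma/2$, until one of them ends in $\CC_1$. By \eqref{Zr} and \eqref{xiZ}, $\xi_1$ varies by a factor $1+o(1)$ over this whole period.
\end{proof}

A \emph{block} starts from a state of $\CC_1$ with $\xi_1\le2L$. It consists of $R$ successive passages, of indices $1,2,3,1,2,3,\dots$ It is stopped early if a passage ends in $\partial$, or at a checkpoint with $\xi_1>N^{1/2}$. In the latter case we say that the process \emph{escapes}.

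By \eqref{init}, we can start the first block at the state given by Lemma \ref{lem-entr}. Suppose that a block ends outside $\partial$. If $\xi_1\le2L$ at that time, then the state is in $\CC_1$ and the next block starts at once. Otherwise we use Lemma \ref{lem-entr} to start the next block. If the conclusion of that lemma ever fails, we abandon the construction.

Let $G_i$ be the measure on $\CC_i$ that gives the expected number of passages of index $i$, in all blocks, starting from each state. We set
\[
\LL_i(u)=\int e^{-\xi_i/u}\,dG_i,\qquad u>0 .
\]

\subsection{Passages of the weakest types}\label{s-crit}

\begin{lemma}\label{lem-crit}
A block ends outside $\partial$ with probability $o(1)$, uniformly in its starting state. The measures $G_i$ have total mass $O(R)$. Moreover, $\LL_i(u)\to u/V$ for all $i\in J$ and $u>0$.
\end{lemma}

\begin{proof}
Consider a single block. For $0\le n\le R$, let $\zeta_n$ be the value of $\xi_1$ after $n$ passages. We put $\zeta_n=0$ once $\partial$ has been reached, and $\zeta_n=\infty$ once the process has escaped. The passage from $\zeta_n$ to $\zeta_{n+1}$ has index $i_n\equiv n+1$ modulo $3$. Define
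\[
s_n=\sum_{m<n,\ i_m\in J}v_{i_m},\qquad M_n(u)=\EE\,e^{-\zeta_n/u},\qquad p_n=\PP(\zeta_n=0).
\]
Note that $s_{n+3}=s_n+V$. Fix $u_0>0$ and let $u\in[u_0,N^{1/4}]$. For such $u$, replacing a value larger than $N^{1/2}$ by $\infty$ has a negligible effect on $M_n(u)$.

If $i_n\in J$, then $\xi_{i_n}=\xi_1$, and Proposition \ref{prop} gives
\begin{equation}\label{rec1}
M_{n+1}(u)=M_n(u+v_{i_n})+O(N^{-c_1}),\qquad p_{n+1}=M_n(v_{i_n})+O(N^{-c_1}).
\end{equation}
Applied with parameter $2N^{-\delta}$, formula \eqref{laplace} also shows that
\[
\PP(0<\zeta_{n+1}\le2N^{-\delta})=O(N^{-\delta}).
\]

By \eqref{scales} and \eqref{delta}, the bound $\xi_1\ge N^{-\delta}$ implies $\xi_j\ge N^\delta$ for $j\notin J$. The block begins with an index in $J$, and at most two consecutive indices lie outside $J$. So, if $i_n\notin J$, Lemma \ref{lem-path}(iii) applies to that passage, whenever it takes place, outside an event of probability $O(N^{-\delta})$. We obtain
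\begin{equation}\label{rec2}
M_{n+1}(u)=M_n(u)+O(N^{-c_1}),\qquad p_{n+1}=p_n+O(N^{-c_1}).
\end{equation}

Since $s_R=o(N^{1/4})$, we can iterate \eqref{rec1} and \eqref{rec2}. For fixed $u>0$ and all $n\le R$, this yields
\begin{equation}\label{Mn}
M_n(u)=e^{-\zeta_0/(u+s_n)}+O(RN^{-c_1}),\qquad p_n=e^{-\zeta_0/s_n}+O(RN^{-c_1}),
\end{equation}
with the convention $e^{-\zeta_0/0}=0$. In particular $1-p_R\le2L/s_R+o(1)=o(1)$. This is the first claim. It follows that the expected number of blocks after the first is $o(1)$, which gives the second claim.

Let $i\in J$. Let $W=\zeta_0/\mathcal E$, where $\mathcal E$ is a standard exponential variable, so that $\PP(W\le w)=e^{-\zeta_0/w}$. By \eqref{Mn}, the contribution of the block to $\LL_i(u)$ is
\[
\sum_{n<R,\ i_n=i}\big(M_n(u)-p_n\big)=\EE\,\chi(W)+o(1),
\]
where
\[
\chi(w)=\#\{n<R:\ i_n=i,\ s_n\le w<s_n+u\}.
\]
The numbers $s_n$ with $i_n=i$ form an arithmetic progression of step $V$. Hence $\chi\le1+u/V$, and the blocks after the first contribute $o(1)$ in total.

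On $[u,s_R)$, the function $\chi$ agrees with a fixed $V$-periodic function of mean $u/V$. In the first block $L/4\le\zeta_0\le2L$, so $\PP(u\le W<s_R)\to1$. Furthermore, $W$ is a variable with a fixed density multiplied by a factor tending to infinity. Its law modulo $V$ therefore converges to the uniform law. Thus $\EE\,\chi(W)\to u/V$ for the first block.
\end{proof}

\subsection{Transfer to deeper levels}\label{s-scale}
Let $i\in\{1,2\}$. The passages of index $i+1$ start precisely at those endpoints of passages of index $i$ that lie in $\CC_{i+1}$ and satisfy $\xi_1\le N^{1/2}$. We integrate \eqref{laplace} against $G_i$, whose mass is $O(R)$, and obtain
\begin{equation}\label{next}
\int e^{-\xi_i/u}\,dG_{i+1}\simeq\LL_i(v_i+u)-\LL_i(v_i)\qquad\text{uniformly in }u\in[\lambda_i,N^{1/4}].
\end{equation}

\begin{lemma}\label{lem-scale}
Let $i\in\{1,2\}$. Suppose that $\LL_i(u)/A\to g(u)$ for all $u>0$, where $A$ is a fixed power of $N$ and $g$ is smooth with $g'(v_i)>0$.
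\begin{itemize}
\item[(i)] For $\lambda\in[\lambda_i,1]$, we have $G_{i+1}(\xi_i\le\lambda)\le CA\lambda$.
\item[(ii)] Let $j$ satisfy $k_i<k_j\le k_{i+1}$, and put $\kappa=k_j/k_i$. Then, for all $u>0$,
\[
\int e^{-\xi_j/u}\,dG_{i+1}\sim A\,g'(v_i)\,\Gamma(1+\kappa)\,u^\kappa\,N^{1-\kappa}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
The functions $s\mapsto\LL_i(1/s)/A$ are convex and converge pointwise to a smooth limit. Hence $\LL_i'/A\to g'$ locally uniformly on $(0,\infty)$. The right-hand side of \eqref{next} is therefore at most $CAu$ for $u\le1$, and it is equivalent to $Ag'(v_i)u$ if $u\to0$ as $N\to\infty$. Point (i) follows, since $\mathbf 1_{\{\xi_i\le\lambda\}}\le e^{1-\xi_i/\lambda}$.

For (ii), recall from \eqref{scales} that $\xi_i=N^{1-\kappa}\xi_j^\kappa$. By \eqref{lambda}, we may take $u=sN^{1-\kappa}$ in \eqref{next}, for any fixed $s>0$. This gives
\[
\frac1{AN^{1-\kappa}}\int e^{-\xi_j^\kappa/s}\,dG_{i+1}\longrightarrow g'(v_i)\,s=g'(v_i)\int_0^\infty e^{-z/s}\,dz .
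\]
If the Laplace transforms of measures on $[0,\infty)$ converge pointwise on $(0,\infty)$ to that of a measure, then the distribution functions converge at continuity points of the limit \cite[XIII.1, Theorem 2a]{Feller}. Hence
\[
G_{i+1}(\xi_j\le t)\sim AN^{1-\kappa}g'(v_i)\,t^\kappa\qquad\text{for every }t>0.
\]
Finally, write
\[
\int e^{-\xi_j/u}\,dG_{i+1}=\int_0^\infty G_{i+1}(\xi_j\le ut)\,e^{-t}\,dt .
\]
The range $t>\log^2N$ is negligible. For $t\le\log^2N$, point (i) bounds $G_{i+1}(\xi_j\le ut)$ by $CAN^{1-\kappa}(1+ut)^\kappa$. We conclude by dominated convergence.
\end{proof}

\subsection{End of the proof}\label{s-end}
It suffices to argue along an arbitrary sequence of initial states satisfying \eqref{init}. We first determine $\LL_i(u)$ for every $i$ and every fixed $u>0$. For $i\in J$, Lemma \ref{lem-crit} gives $\LL_i(u)\to u/V$.

\smallskip\noindent$\bullet$ \underline{$J=\{1,2\}$:} Lemma \ref{lem-scale}(ii) with $(i,j)=(2,3)$ gives
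\[
\LL_3(u)\sim V^{-1}\,\Gamma(1+\kappa_3)\,u^{\kappa_3}N^{1-\kappa_3}.
\]

\noindent$\bullet$ \underline{$J=\{1\}$:} Lemma \ref{lem-scale}(ii) with $(i,j)=(1,2)$ gives
\begin{equation}\label{L2}
\LL_2(u)\sim v_1^{-1}\,\Gamma(1+\kappa_2)\,u^{\kappa_2}N^{1-\kappa_2}.
\end{equation}
It remains to find $\LL_3$ in the three cases of Theorem \ref{thm2}(ii).

(a) Let $k_3<k_2$. By Lemma \ref{lem-scale}(i) and \eqref{delta},
\[
G_2(\xi_2<N^\delta)=G_2\big(\xi_1<N^{1-\kappa_2+\delta\kappa_2}\big)\le CN^{1-\kappa_2+\delta\kappa_2}=o(N^{1-\kappa_3}).
\]
By Lemma \ref{lem-path}(iii), all other passages of index $2$ w.o.p. multiply $\xi_3$ by a factor $1+O(N^{-\delta/4})$. Using \eqref{elem}, and then Lemma \ref{lem-scale}(ii) with $(i,j)=(1,3)$, we get
\[
\LL_3(u)=(1+o(1))\int e^{-\xi_3/u}\,dG_2+o(N^{1-\kappa_3})\sim v_1^{-1}\,\Gamma(1+\kappa_3)\,u^{\kappa_3}N^{1-\kappa_3}.
\]

(b) Let $k_3=k_2$. Then $\xi_3=\xi_2$, and \eqref{next} with \eqref{L2} gives
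\[
\LL_3(u)\sim v_1^{-1}\,\Gamma(1+\kappa_3)\big((v_2+u)^{\kappa_3}-v_2^{\kappa_3}\big)N^{1-\kappa_3}.
\]

(c) Let $k_3>k_2$. By \eqref{L2}, Lemma \ref{lem-scale}(ii) applies with $(i,j)=(2,3)$ and $A=N^{1-\kappa_2}$. It gives
\[
\LL_3(u)\sim v_1^{-1}\,\kappa_2\,\Gamma(1+\kappa_2)\,v_2^{\kappa_2-1}\,\Gamma(1+k_3/k_2)\,u^{k_3/k_2}N^{2-\kappa_2-k_3/k_2}.
\]

\smallskip
In every case we have found powers $A_1,A_2,A_3$ of $N$ such that $\LL_i(u)/A_i$ has a positive finite limit for all $u>0$. The formulas show that $A_{i+1}\ge A_i\min(1,N^{1-k_{i+1}/k_i})$ for $i=1,2,3$. By \eqref{lambda},
\begin{equation}\label{small}
\lambda_iA_i=o(A_i)\qquad\text{and}\qquad\lambda_iA_i=o(A_{i+1}).
\end{equation}

The expected number of blocks is bounded, so w.o.p. the construction is never abandoned. The first extinction then takes place at the end of a fatal or stalled passage in some block. The expected number of passages is $O(R)$, so w.o.p. Lemma \ref{lem-path}(iv) holds for all of them. Up to a negligible event, $F_i$ therefore occurs if a passage of index $i$ is fatal, and otherwise it can occur only if a passage of index $i$ or $i-1$ is stalled. At most one passage is fatal. Integrating \eqref{fatal} and \eqref{stalled}, we obtain
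\[
\PP_x(F_i)=(1+o(1))\,\LL_i(v_i)+O\big(\lambda_i\LL_i(2v_i)+\lambda_{i-1}\LL_{i-1}(2v_{i-1})\big)+\negl .
\]
By \eqref{small}, this means that $\PP_x(F_i)\sim\LL_i(v_i)$. Setting $u=v_i$ in the formulas above proves Theorems \ref{thm1} and \ref{thm2}.\qed

\appendix
\section{Comparison with deterministic growth and with birth and death processes}

Both estimates use only the following property. The coordinate $X_j$ increases by one at rate $X_jb_j(X)$ and decreases by one at rate $X_jd_j(X)$, where $b_j$ and $d_j$ are bounded uniformly in $N$.

\subsection{Types with a positive exponent}

\begin{lemma}\label{lemA1}
Fix $\theta\in(0,1)$ and $T>0$. W.o.p., for every $j$ and all $0\le s\le t\le T\log N$ such that $X_j\ge N^\theta/2$ on $[s,t)$,
\[
\Big|\log\frac{X_j(t)}{X_j(s)}-\int_s^tf_j(X(t'))\,dt'\Big|\le2N^{-\theta/3}.
\]
\end{lemma}

\begin{proof}
Define
\[
Y(t)=\int_0^t\mathbf 1_{\{X_j(s-)\ge N^\theta/2\}}\big(d\log X_j(s)-f_j(X(s))\,ds\big).
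\]
For $|m|=N^{\theta/2}$ and $n\ge N^\theta/2$, we have $n\big((1\pm1/n)^m-1\big)=\pm m+O(1)$. Hence $\exp(mY(t)-Ct)$ is a supermartingale. The maximal inequality, applied with both signs of $m$, gives
\[
\PP\Big(\sup_{t\le T\log N}|Y(t)|>N^{-\theta/3}\Big)\le2N^{CT}\exp(-N^{\theta/6}).
\]
The quantity to be bounded is $|Y(t)-Y(s)|$.
\end{proof}

\subsection{A rare type with approximately known rates}
The monotone couplings of \cite{CMT,CKS} bound the probability that a population is small. We need the probability that it is small but not extinct, which can be a tiny difference of two such quantities. We therefore compare both Kendall's generating function \cite{Kendall} and its derivative.

Let $Z=X_j$, $B=b_j(X)$ and $D=d_j(X)$, with a deterministic initial state. Let $b,d\ge0$ be continuous deterministic functions on $[0,t_2]$, and let $r(0)>0$ and $\eps>0$. For each sign define
\[
b^\pm=(b\pm\eps)_+,\qquad d^\pm=(d\mp\eps)_+,\qquad r^\pm(t)=r(0)\exp\int_0^t(d^\pm-b^\pm)\,ds .
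\]
For $w\ge r^\pm(t_2)$, put
\[
U^\pm(t)=w+\int_t^{t_2}b^\pm r^\pm\,ds,\qquad q^\pm=\frac{r^\pm}{U^\pm},
\]
and
\[
\Phi^\pm_t=(1-q^\pm(t))^{Z(t)},\qquad\Psi^\pm_t=\frac{r^\pm(t)}{U^\pm(t)^2}\,Z(t)\,(1-q^\pm(t))^{Z(t)-1}.
\]
Here $0^0=1$, and $\Psi_t^\pm=0$ when $Z(t)=0$.

\begin{lemma}\label{lemA2}
We have $0<q^\pm\le1$. If $\tau\le t_2$ is a stopping time such that $|B-b|\le\eps$ and $|D-d|\le\eps$ on $[0,\tau)$, then
\[
\EE\,\Phi^-_\tau\le\Phi^-_0,\qquad\EE\,\Phi^+_\tau\ge\Phi^+_0,\qquad\EE\,\Psi^-_\tau\le e^{4\eps t_2}\Psi^-_0,\qquad\EE\,\Psi^+_\tau\ge e^{-4\eps t_2}\Psi^+_0 .
\]
\end{lemma}

\begin{proof}
The function $U^\pm-r^\pm$ has derivative $-d^\pm r^\pm\le0$ and is nonnegative at $t_2$. Hence $q^\pm\le1$. Writing $q=q^\pm$, we have
\[
q'=d^\pm q-b^\pm q(1-q),\qquad\Big(\log\frac{r^\pm}{(U^\pm)^2}\Big)'=d^\pm-b^\pm(1-2q).
\]
Set $\Delta=(D-d^\pm)-(B-b^\pm)(1-q)$. A direct computation shows that the drift of $\Phi^\pm$ is $Z(1-q)^{Z-1}q\,\Delta$, and that the drift of $\Psi^\pm$ is
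\[
\big((B-b^\pm)(1-2q)-(D-d^\pm)\big)\Psi^\pm+\frac{r^\pm}{(U^\pm)^2}\,Z(Z-1)(1-q)^{Z-2}q\,\Delta .
\]
Before $\tau$ we have $b^-\le B\le b^+$ and $d^+\le D\le d^-$. So $\Delta\le0$ for the sign $-$, and $\Delta\ge0$ for the sign $+$. The factor in front of $\Psi^\pm$ is at most $4\eps$ in absolute value. Up to time $\tau$, the bounded processes $\Phi^-_t$ and $e^{-4\eps t}\Psi^-_t$ are therefore supermartingales, while $\Phi^+_t$ and $e^{4\eps t}\Psi^+_t$ are submartingales. Optional stopping gives the four inequalities.
\end{proof}

\end{document}
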